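\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rp}{{\mathbb{RP}}}
\newcommand{\cp}{{\mathbb{CP}}}
\newcommand{\mz}{{\mathcal Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Hilbert's construction in every degree]{Hilbert's construction of positive polynomials\\ in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11E25, 14P05, 14N05}

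\begin{abstract}
Hilbert's construction gives a non-negative ternary sextic which is not a sum of squares and vanishes at eight prescribed points. We extend this to ternary forms of every degree, under explicit incidence conditions on the points. For every degree and number of variables, we find exactly how many generic zeros, and how many arbitrary zeros, can be prescribed for such a form.
\end{abstract}

\maketitle

\section{History and Overview}

A real form is {\it psd} if it takes no negative value, and {\it sos} if it is a sum of squares of real forms. Write $P_{n,2d}$ and $\Sigma_{n,2d}$ for the cones of psd and sos forms of degree $2d$ in $n$ variables, and put $\Delta_{n,2d}=P_{n,2d}\sm\Sigma_{n,2d}$. Hilbert \cite{Hi} proved that $\Delta_{n,2d}\neq\emptyset$ exactly when $n\ge3$, $d\ge2$ and $(n,2d)\ne(3,4)$. This condition is equivalent to
\begin{equation}\label{standing}
2d\le n(d-1),
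\end{equation}
and we assume it throughout. Let $N=\binom{n+d-1}{d}$ be the number of monomials of degree $d$.

Hilbert's examples vanish at eight of the nine common zeros of two ternary cubics, or at seven of the eight common zeros of three quaternary quadratics. In both cases the number of prescribed zeros is $N-n+1$. Robinson \cite{Ro} obtained simple examples by dropping Hilbert's general position assumptions, and Reznick \cite{Re} put the argument in the following general form. For a finite set $A\subset\rp^{n-1}$, let $I_{1,d}(A)$ be the space of real forms of degree $d$ vanishing on $A$, with basis $F_1,\dots,F_r$. Let $I_{1,d}^2(A)$ be the span of the $F_iF_j$, and let $I_{2,2d}(A)$ be the space of real forms of degree $2d$ which are singular on $A$. We say that {\it Hilbert's Method applies} to $A$ if
\begin{enumerate}
\item[(a)] $A$ is {\it full}: the gradients of the $F_j$ have rank $n-1$ at each point of $A$;
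\item[(b)] the set $\tilde A$ of real common zeros of the $F_j$ outside $A$ is finite;
\item[(c)] some $g\in I_{2,2d}(A)\sm I_{1,d}^2(A)$ is positive on $\tilde A$.
\end{enumerate}
In this case $\sum F_j^2+cg\in\Delta_{n,2d}$ for some $c>0$ \cite[Theorem 3.4]{Re}. The difficulty is to verify these hypotheses. Reznick did so for ternary sextics when $A$ consists of any eight of nine distinct real intersection points of two relatively prime cubics, or of seven points, no four on a line and not all on a conic \cite[Theorems 4.1 and 4.3]{Re}. He suggested in \cite[\S8]{Re} that $N-2$ general points of the plane should work in every degree.

Kunert and Scheiderer \cite{KS} later showed that any eight points, no four on a line and no seven on a conic, are zeros of a form in $\Delta_{3,6}$; they also classified the sets of nine points with this property. For general $(n,2d)$, the best results known to us are those of Blekherman, Iliman and Kubitzke \cite{BIK} and of Blekherman, Smith and Velasco \cite[Procedure 3.3]{BSV}. They treat full sets with $\tilde A=\emptyset$, for which the sign condition in (c) is vacuous, and reach $N-n$ generic points.

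We study the question behind these results: which finite sets lie in the zero set of a form in $\Delta_{n,2d}$? The paper is arranged as follows.

Section two contains notation and standard facts. In section three we prove two general theorems which describe what must happen when the construction fails. Neither assumes (a), (b) or (c).

Section four is about ternary forms. We prove (Theorem \ref{ternary}):
\begin{quote}
{\it Let $A\subset\rp^2$ have at most $N-2$ points, no $N-6$ on a curve of degree $d-2$ and no $N-3$ on a curve of degree $d-1$. Then some form in $\Delta_{3,2d}$ vanishes on $A$, with one explicit family of possible exceptions when $d\ge4$ and $|A|=N-2$.}
\end{quote}
For $d=3$ we have $N=10$, and this is the seven-point theorem of \cite{Re} together with the eight-point theorem of \cite{KS}. The exceptions come from thirteen points lying on three independent quartics. They do occur for each $d\ge4$, and none of the three hypotheses can be dropped in any degree.

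In section five we return to Hilbert's own setting: $n-1$ forms of degree $d$ which meet in exactly $d^{n-1}$ points, all real. Hilbert's Method always applies to {\it some} $N-n+1$ of these points (Theorem \ref{some}). It applies to {\it every} $N-n+1$ of them which impose independent conditions in degree $d$, provided that
\begin{equation}\label{good}
(n-1)(d-1)\le 2d
\end{equation}
(Corollary \ref{every}). Given \eqref{standing}, this says that $n=3$ or that $(n,2d)$ is $(4,4)$, $(4,6)$ or $(5,4)$. The same corollary confirms Reznick's suggestion.

In section six we show that \eqref{good} is also necessary. For instance, a psd quartic polynomial on $\rr^5$ is sos if it vanishes at the sixteen points of $\{0,1\}^5$ with even coordinate sum, or at any small perturbation of these points. We then determine the largest $k$ such that every set, or a generic set, of $k$ points lies in the zero set of a form in $\Delta_{n,2d}$ (Theorems \ref{generic} and \ref{arbitrary}):
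\[
\begin{array}{l|c|c}
(n,2d)&\text{every set}&\text{generic set}\\ \hline
n=3& N-7& N-2\\
(4,4),\ (4,6),\ (5,4)& N-2n& N-n+1\\
\text{all other cases}& N-2n& N-n
\end{array}
\]
In the last entry, existence is the result of \cite{BIK,BSV} mentioned above; what is new there is that it cannot be improved.

\section{Preliminaries}

Put $m=n-1$. Let $H_e$ be the space of real forms of degree $e$ in $n$ variables and let $N_e=\dim H_e$, so that $N=N_d$. Let $R=\rr[x_1,\dots,x_m]$. Setting $x_n=1$ identifies $H_e$ with the space $R_{\le e}$ of polynomials of degree at most $e$; in even degree it preserves the properties psd and sos. The real projective zero set of a form $F$ is $\mz(F)$. The letter $A$ always denotes a finite subset of $\rp^m$, and $P(A)$ and $\Sigma(A)$ consist of the forms in $P_{n,2d}$ and $\Sigma_{n,2d}$ which vanish on $A$. Clearly
\begin{equation}\label{basic}
\Sigma(A)\subseteq I_{1,d}^2(A),\qquad P(A)\subseteq I_{2,2d}(A),\qquad \dim I_{2,2d}(A)\ge N_{2d}-n|A|.
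\end{equation}

We call $A$ {\it independent} if $\dim I_{1,d}(A)=N-|A|$. Then every subset of $A$ is independent, and for $a\in A$ there is $Y_a\in H_d$ which vanishes on $A\sm\{a\}$ but not at $a$. The {\it base locus} of $A$ is the set of common zeros of $I_{1,d}(A)$ in $\cp^m$. As in \cite{Re}, a zero of a psd form is {\it round} if the Hessian there, in an affine chart, is positive definite. We call the set $A$ {\it round} if $A=\mz(p)$ for some $p\in P_{n,2d}$ whose zeros are all round.

The first lemma records the perturbation and the dimension count used in \cite{Re,BIK,BSV}.

\begin{lemma}\label{round}
Suppose $A$ is round.
\begin{enumerate}
\item The cone $P(A)$ spans $I_{2,2d}(A)$.
\item If $P(A)\ne\Sigma(A)$, then $A=\mz(q)$ for some $q\in\Delta_{n,2d}$ with round zeros.
\item If $A$ is independent and $|A|\in\{N-n,N-n+1\}$, then $I_{2,2d}(A)\ne I_{1,d}^2(A)$ and $P(A)\ne\Sigma(A)$.
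\item If $A$ is independent, then every subset of $A$ is round.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be psd with round zeros and $\mz(p)=A$. If $g\in I_{2,2d}(A)$, then $|g|/p$ is bounded on $\rp^m\sm A$, by Taylor's formula near $A$ and by compactness elsewhere. So $p+\ep g\in P(A)$ for small $\ep$, which proves (1). If $p'\in P(A)\sm\Sigma(A)$, then $q=p'+\ep p$ proves (2) for small $\ep>0$, because $\Sigma_{n,2d}$ is closed.

In (3), $r=\dim I_{1,d}(A)$ is $n$ or $n-1$, and in both cases
\[
\dim I_{2,2d}(A)-\dim I_{1,d}^2(A)\ge N_{2d}-n(N-r)-\binom{r+1}2=N_{2d}-nN+\binom n2 .
\]
By inclusion-exclusion, the right side counts the monomials of degree $2d$ with all exponents less than $d$. It is positive by \eqref{standing}. Now use (1) and \eqref{basic}. Finally, for $A'\subseteq A$, the form $p+\sum_{a\in A\sm A'}Y_a^2$ proves (4).
\end{proof}

The next fact is a standard companion of the Cayley-Bacharach theorem; see \cite{EGH}.

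\begin{lemma}\label{ci}
Suppose $s\ge1$ and $F_1,\dots,F_m\in H_s$ have finitely many common zeros in $\cp^m$. If $f_1,\dots,f_m$ are their dehomogenizations, then $R=R_{\le m(s-1)}+(f_1,\dots,f_m)$.
\end{lemma}
\begin{proof}
The $F_i$ form a regular sequence. They therefore generate the saturated ideal of a scheme $\Gamma$ of length $s^m$, with Hilbert series $(1+t+\dots+t^{s-1})^m/(1-t)$. The coefficient of $t^{m(s-1)}$ is already $s^m$. Hence $\Gamma$, and with it the affine part of $\Gamma$, imposes independent conditions on forms of degree $m(s-1)$. The coordinate ring of the affine part is $R/(f_1,\dots,f_m)$.
\end{proof}

For spaces of forms $U$ and $V$, let $UV$ denote the span of the products.

\begin{lemma}\label{growth}
If $U$ is a space of complex forms of one degree, $\dim U\ge2$ and $e\ge1$, then $\dim UH_e\ge\dim U+m+1$.
\end{lemma}
\begin{proof}
We may take $e=1$ and, passing to leading monomials, assume that $U$ has a basis of monomials $\mu_1,\mu_2,\dots$, listed so that the exponent of $x_n$ does not decrease. The monomials $x_n\mu_j$ and $x_1\mu_1,\dots,x_m\mu_1$ are distinct. At least one of $x_1\mu_2$ and $x_2\mu_2$ is not divisible by $\mu_1$. Its exponent of $x_n$ is smaller than that of $x_n\mu_j$ for $j\ge2$, so it is a further monomial in $UH_1$.
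\end{proof}

We also need two results on varieties of minimal degree, that is, non-degenerate irreducible projective varieties with $\deg X=\operatorname{codim}X+1$.

\begin{proposition}\label{minimal}
Let $X\subseteq\cp^{r-1}$ be irreducible and non-degenerate, with $k=\dim X\ge1$.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{BSV})} Suppose the real points of $X$ are Zariski dense. Then every real quadratic form which is non-negative on $X(\rr)$ is a sum of squares of linear forms modulo the ideal of $X$ if and only if $X$ has minimal degree.
\item {\rm(del Pezzo, Bertini; see \cite[Theorem 1]{EH})} If $X$ has minimal degree, then it is a quadric hypersurface, the Veronese surface in $\cp^5$ or a cone over it, or a rational normal scroll. In suitable complex coordinates, a scroll is the closure of the set of points
\[
(s_it^j)_{1\le i\le k,\ 0\le j\le a_i},
\]
where the integers $a_i\ge0$ are not all zero.
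\end{enumerate}
\end{proposition}

\section{The obstructions to Hilbert's Method}

The first theorem replaces the search for the form $g$ in (c) by a count of signs. Its last step compares an isotropic subspace with a signature, a device known from Khovanskii's proof \cite{Kh} of the Petrovskii-Oleinik inequalities. The study of sums of squares through functionals supported on finite sets is due to Blekherman \cite{Bl}.

\begin{theorem}\label{obstruction}
Suppose that $A$ is not round, or that $\dim I_{2,2d}(A)>N_{2d}-n|A|$. Then, in suitable real coordinates with $A\subset\rr^m$, there is a linear functional $\la\ne0$ on $R$ which vanishes on $R_{\le2d}$ and has the following property. If
\[
J=\{f\in R:\la(fg)=0\text{ for all }g\in R\}
\]
and $A_\la$ is the set of points of $A$ at which all of $J$ vanishes, then
\begin{equation}\label{key}
\dim (J\cap R_{\le d})\ge N-|A_\la|.
\end{equation}
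\end{theorem}
\begin{proof}
We first find a functional $\la\neq0$ on $R$ which vanishes on $R_{\le 2d}$ and has the shape
\begin{equation}\label{shape}
\la(p)=\sum_{b\in B}c_bp(b)+\sum_{a\in A}\la_a(p),\qquad
\la_a(p)=\sum_j\partial_{v_{aj}}^2p(a)+\partial_{w_a}p(a)+c_ap(a).
\end{equation}
Here $B\subset\rr^m\sm A$ is finite, $c_b>0$ for $b\in B$, the $c_a$ are real, and $v_{aj},w_a\in\rr^m$. If $\dim I_{2,2d}(A)>N_{2d}-n|A|$, a linear dependence among the values and first derivatives on $A$ gives such a $\la$.

Suppose then that $A$ is not round; in particular $A\neq\emptyset$. Let $\hat A$ be the preimage of $A$ in the unit sphere $S^m$, and let $\rho(x)$ be the distance from $x$ to $\hat A$. Let $K$ be the set of the following functionals on $I_{2,2d}(A)$:
\[
p\mapsto \frac{p(x)}{\rho(x)^2}\quad(x\in S^m\sm\hat A),\qquad
p\mapsto\tfrac12\partial_v^2p(a)\quad(a\in\hat A,\ v\in S^m,\ v\perp a).
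\]
If $x\to a$ and $(x-a)/|x-a|\to v$, then the first functional tends to the second, by Taylor's formula. Hence $K$ is compact. A form on which all of $K$ is positive would show that $A$ is round. By the separation theorem, some finite convex combination of elements of $K$ is therefore zero.

Choose an affine chart containing $A$ and the points in this combination. On $I_{2,2d}(A)$, each term becomes a positive multiple of an evaluation outside $A$, or of a second derivative at a point of $A$ in a non-zero direction. Their sum vanishes on $I_{2,2d}(A)$, so it agrees on $R_{\le2d}$ with a combination of values and first derivatives on $A$. The difference has the shape \eqref{shape}. It is non-zero on $R$, because the second-order Taylor expansions of a polynomial can be prescribed at finitely many points.

Now $J$ is an ideal. It contains every polynomial which vanishes to third order on $A\cup B$, so $R/J$ has finite dimension. The symmetric bilinear form $\la(fg)$ is non-degenerate on $R/J$.

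We claim that $\la_a=0$ for $a\in A\sm A_\la$. Take $f\in J$ with $f(a)\ne0$. Given $p\in R$, choose $g$ so that $fg-p$ vanishes to third order at $a$, and $g$ vanishes to third order at the other points of $A\cup B$. Then $\la_a(p)=\la(fg)=0$, as claimed. Consequently, if $f\in R$ vanishes on $A_\la$, then
\[
\la(f^2)=\sum_{b\in B}c_bf(b)^2+2\sum_{a\in A_\la}\sum_j\bigl(\partial_{v_{aj}}f(a)\bigr)^2\ge0 .
\]
So our bilinear form has at most $|A_\la|$ negative squares. Being non-degenerate, it is positive definite on a subspace $E\subseteq R/J$ of codimension at most $|A_\la|$. It vanishes identically on the image $V$ of $R_{\le d}$, since $\la$ vanishes on $R_{\le2d}$. Thus $V\cap E=0$ and $\dim V\le|A_\la|$, which is \eqref{key}.
\end{proof}

The second theorem says that $P(A)=\Sigma(A)$ forces $I_{1,d}(A)$ to be small. Proposition \ref{minimal} alone gives no bound, since there are scrolls of arbitrarily large degree. We exclude these by using that the ideal of $A$ is radical.

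\begin{theorem}\label{large}
Suppose $P(A)=\Sigma(A)$, and let $r=\dim I_{1,d}(A)$.
\begin{enumerate}
\item We have $r\le\max(2n-1,6)$.
\item If $n=3$ and $r\ge4$, then the forms in $I_{1,d}(A)$ have a common real factor of degree $d-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $r\ge4$. Let $F_1,\dots,F_r$ be a basis of $I_{1,d}(A)$, and let $X\subseteq\cp^{r-1}$ be the closure of the image of $(F_1:\dots:F_r)$. Then $X$ is irreducible and non-degenerate, its real points are Zariski dense, and $1\le k=\dim X\le m$. If a quadratic form $Q$ is non-negative on $X(\rr)$, then $Q(F_1,\dots,F_r)$ lies in $P(A)=\Sigma(A)$, so it is a sum of squares of linear combinations of the $F_i$. By Proposition \ref{minimal}(1), $X$ has minimal degree.

Let $W$ be the space of complex forms of degree $d$ vanishing on $A$; it has the same basis $F_1,\dots,F_r$. For (2) it suffices to find a complex common factor of degree $d-2$. Indeed, the greatest common divisor of the $F_i$ can be taken real, and its degree is at most $d-2$ because $r>3$.

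If $X$ is not a scroll, then $r\le m+4\le\max(2n-1,6)$ by Proposition \ref{minimal}(2). If moreover $n=3$, then $X$ is the Veronese surface, since complex quadric surfaces are scrolls. By unique factorization, $W$ then has a basis $Gu_iu_j$ $(1\le i\le j\le3)$, where $G$ is a form and the $u_i$ are linearly independent forms of some degree $e\ge1$. As $Gu_i^2$ vanishes on $A$, so does $Gu_i$. Hence $W$ contains the complex span of $Gu_1H_e$ and $Gu_2H_e$, whose dimension exceeds $N_e$. Thus $N_e<6$, $e=1$ and $\deg G=d-2$.

Now let $X$ be a scroll. Then $W$ has a basis
\[
G_iu^jv^{a_i-j}=s_it^j\qquad(1\le i\le k,\ 0\le j\le a_i),
\]
where $u,v$ are relatively prime forms of degree $e\ge1$, the $G_i$ are forms, $t=u/v$ and $s_i=G_iv^{a_i}$. The cone over $X$ has dimension $k+1$, so $t,s_1,\dots,s_k$ are algebraically independent. It follows that $W_1=\{F\in W:tF\in W\}$ has dimension $\sum a_i$. Let $U$ be the span of the forms $G_iu^jv^{a_i-2-j}$ with $0\le j\le a_i-2$, so that
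\[
\dim U=\sum\max(a_i-1,0)\ge\sum a_i-m.
\]
If $G\in U$, then $Gu^2$ and $Gv^2$ vanish on $A$, hence so do $Gu$ and $Gv$. Therefore
\begin{equation}\label{contain}
uUH_e+vUH_e\subseteq W .
\end{equation}
In particular $vUH_e\subseteq W_1$, and
\begin{equation}\label{small}
\dim UH_e\le\sum a_i\le\dim U+m.
\end{equation}
By Lemma \ref{growth}, $\dim U\le1$. Thus $r=k+\sum a_i\le2m+1=2n-1$, which completes the proof of (1).

It remains to prove (2) for scrolls, so let $n=3$. If $U=\cc G\neq0$, then \eqref{small} gives $N_e\le3$. So $e=1$ and $\deg G=d-2$. The left side of \eqref{contain} has dimension $5\ge r$, so it equals $W$, and $G$ is a common factor.

If $U=0$, then $r=4$, $k=2$ and $a_1=a_2=1$. Write $G_1=Gu'$ and $G_2=Gv'$, with $u',v'$ relatively prime of degree $e'\ge1$. Then $W$ is spanned by $Guu'$, $Guv'$, $Gvu'$, $Gvv'$, and by symmetry we may assume $e\le e'$. Each point of $A$ is a zero of $G$, or of both $u$ and $v$, or of both $u'$ and $v'$. Hence $GF\in W$ for every $F$ of degree $e+e'$ in $(u,v)\cap(u',v')$. In this degree, $(u,v)$ has codimension at most $e^2$, and $(u',v')$ has dimension $2N_e-\delta$, where $\delta=1$ if $e=e'$ and $\delta=0$ otherwise. Therefore
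\[
4\ge2N_e-\delta-e^2=3e+2-\delta .
\]
This forces $e=e'=1$, and again $\deg G=d-2$.
\end{proof}

\section{Ternary forms}

In this section $n=3$, and a {\it curve} of degree $e$ is a non-zero real form of degree $e$, possibly reducible. For $1\le e\le d$, call such a curve {\it crowded} if it contains at least
\[
N_d-N_{d-e}=\tfrac12e(2d-e+3)
\]
points of $A$. This number increases with $e$. It is $d+1$ for lines and $2d+1$ for conics, and it is $N-6$, $N-3$, $N-1$ for $e=d-2$, $d-1$, $d$. Any $N-1$ points lie on a curve of degree $d$, so there is a crowded curve of degree $d$ exactly when $|A|\ge N-1$.

\begin{theorem}\label{uncrowded}
If $A\subset\rp^2$ has no crowded curve, then $A$ is round, and
\[
\dim P(A)=\dim I_{2,2d}(A)=N_{2d}-3|A| .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{round}(1) and \eqref{basic}, it is enough to rule out the functional $\la$ of Theorem \ref{obstruction}. Suppose it exists, and regard $J\cap R_{\le d}$ as a subspace $V\subseteq H_d$. Since $|A|\le N-2$, \eqref{key} gives $\dim V\ge2$. The greatest common divisor $G$ of $V$ therefore has degree $e<d$, and $V$ contains forms $GF_1$, $GF_2$ with $F_1,F_2$ relatively prime. Let $g,f_1,f_2$ be the dehomogenizations of $G,F_1,F_2$.

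By Lemma \ref{ci}, any $p\in R$ can be written as $p_0+p_1f_1+p_2f_2$ with $\deg p_0\le2(d-e-1)$. Since $gf_i\in J$ and $\deg gp_0\le2d$, we get $\la(gp)=\la(gp_0)=0$. Thus $g\in J$. As $\la\ne0$, this implies $e\ge1$; it also implies that $G$ vanishes on $A_\la$. Finally, \eqref{key} gives $N-|A_\la|\le\dim V\le N_{d-e}$. So $G$ is crowded, a contradiction.
\end{proof}

Call $A$ {\it exceptional} if $d\ge4$, $|A|=N-2$, and there is a non-zero real form $G$ of degree $d-4$ such that $A\sm\mz(G)$ consists of thirteen points, no five on a line, which lie on three linearly independent quartics.

\begin{theorem}\label{ternary}
Let $d\ge3$. Suppose $A\subset\rp^2$ is not exceptional, and
\begin{enumerate}
\item $|A|\le N-2$;
\item no curve of degree $d-1$ contains $N-3$ points of $A$;
\item no curve of degree $d-2$ contains $N-6$ points of $A$.
\end{enumerate}
Then some $p\in\Delta_{3,2d}$ vanishes on $A$. If $A$ has no crowded curve, then $p$ can be chosen with $\mz(p)=A$ and with round zeros.
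\end{theorem}
\begin{proof}
The second assertion follows from the first, by Theorem \ref{uncrowded} and Lemma \ref{round}(2). We prove the first by induction on $d$. Conditions (1)--(3) say that there is no crowded curve of degree $d$, $d-1$ or $d-2$.

Suppose first that there is a crowded curve $G$, and choose it of least degree $e$; then $1\le e\le d-3$. A repeated factor of $G$ could be taken once. A non-constant semidefinite factor could be replaced by a non-zero partial derivative, which vanishes at all of its real zeros. Either step would lower $e$, so $G$ is a product of distinct irreducible indefinite forms.

Put $A'=A\sm\mz(G)$ and $d'=d-e\ge3$. If $G'$ is crowded for $A'$ in degree $d'$, then $GG'$ is crowded for $A$ in degree $d$. Hence $A'$ satisfies (1)--(3) in degree $d'$. If $A'$ were exceptional, by means of a form $G'$, then we would have $|A|\ge(N_{d'}-2)+(N-N_{d'})=N-2$, and $GG'$ would make $A$ exceptional. By induction, some $p'\in\Delta_{3,2d'}$ vanishes on $A'$, and $p=G^2p'$ lies in $P(A)$. An irreducible indefinite form divides every form which vanishes at its real zeros \cite[Theorem 4.5.1]{BCR}. So $p=\sum q_j^2$ would give $G\mid q_j$ and $p'=\sum(q_j/G)^2$. Thus $p$ is not sos.

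Now suppose that there is no crowded curve, as is always the case for $d=3$. Assume that $P(A)=\Sigma(A)$, and let $r=\dim I_{1,d}(A)$ and $s=N-|A|$. Then $2\le s\le r$.

If $r\ge4$, Theorem \ref{large}(2) gives a curve $G$ of degree $d-2$ with $I_{1,d}(A)=G\cdot I_{1,2}(A')$, where $A'=A\sm\mz(G)$. Any three points impose independent conditions on conics, so $|A'|\le2$ and $r=6-|A'|$. Then $G$ contains $|A|-|A'|\ge N-r-|A'|=N-6$ points of $A$, contrary to (3).

Hence $r\le3$. By Theorem \ref{uncrowded} and \eqref{basic},
\[
\binom{r+1}2\ge\dim P(A)=N_{2d}-3(N-s)=\binom{d-1}2+3s-3 .
\]
This fails if $s=r$. So $s=2$, $r=3$ and $d\le4$. Looking at leading monomials, we see that $\dim I_{1,d}^2(A)\ge5$. For $d=3$ we have $\dim I_{2,6}(A)=4$, so $d=4$. Now $A$ consists of thirteen points on three independent quartics, and no five are collinear since no line is crowded. This makes $A$ exceptional, a contradiction.
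\end{proof}

For octics, the exceptional sets are exactly the ones which must be excluded.

\begin{proposition}\label{thirteen}
If $d=4$ and $A$ is exceptional and satisfies {\rm(1)--(3)}, then $P(A)=\Sigma(A)$.
\end{proposition}
\begin{proof}
There is no crowded curve, so $A$ is round and $\dim I_{2,8}(A)=45-39=6$. Let $F_1,F_2,F_3\in I_{1,4}(A)$ be linearly independent. If they satisfied a quadratic relation, it would have rank three, and their complex span would have a basis $Gu^2,Guv,Gv^2$ with $u$ non-constant. Then the real and imaginary parts of $Gu$ would vanish on $A$ and have degree at most three, contrary to (2). So the six products $F_iF_j$ form a basis of $I_{2,8}(A)$. Since $A$ is round, it follows that the $F_i$ have no real common zero outside $A$, and that their gradients have rank two on $A$.

Let $F=(F_1,F_2,F_3)$, and let $c\in\rr^3$ be generic. Choose independent linear forms $\ell_1,\ell_2$ vanishing at $c$. The quartics $\ell_1(F)$ and $\ell_2(F)$ meet transversally at the thirteen points of $A$. We claim that they have another real common zero. If not, their greatest common divisor has no real zero, and so has even degree. After removing it, the Bezout number is even and the non-real intersections come in conjugate pairs, which is impossible because $13$ is odd. At the extra zero, $F$ is a non-zero multiple of $c$.

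Any $p\in P(A)$ equals $Q(F)$ for a quadratic form $Q$. We have shown that $Q(c)\ge0$ for generic $c$, so $Q$ is psd and $p$ is sos.
\end{proof}

\begin{example}\label{cube}
Let $A$ consist of the thirteen points of $\rp^2$ with coordinates in $\{-1,0,1\}$. They lie on
\[
xy(x^2-y^2),\qquad yz(y^2-z^2),\qquad zx(z^2-x^2).
\]
These quartics have no common factor, so by Bezout a line contains at most four of the points and a conic at most eight. The product of the central second differences in $x$, $y$ and $z$ annihilates every quartic. At the origin this gives a linear relation among the values of a quartic form on $A$, with all thirteen coefficients non-zero. Multiplying by a line which misses $A$, we conclude that a cubic through twelve of the points contains all thirteen. It would then contain the nine lines of $xyz(x^2-y^2)(y^2-z^2)(z^2-x^2)$, each of which carries four of the points; this is absurd. So Proposition \ref{thirteen} applies: every psd ternary octic which vanishes on $\{-1,0,1\}^3$ is sos.
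\end{example}

\begin{example}\label{lines}
No hypothesis of Theorem \ref{ternary} can be omitted. Suppose every psd form of degree $2d-2$ vanishing on $A'$ is sos, and form $A$ by adding $d+1$ points of a line $\ell$ which misses $A'$. Any $p\in P(A)$ vanishes on $\ell$, so it is divisible by $\ell^2$, and $P(A)=\Sigma(A)$. We iterate this step from three starting points.

Start with $A=\emptyset$ and $d=2$, where $P_{3,4}=\Sigma_{3,4}$. For each $d\ge3$ we get $N-6$ points with $P(A)=\Sigma(A)$, so (3) is needed.

Start with $d=3$ and seven points of a smooth conic $C$; a psd sextic vanishing there is $C^2$ times a psd quadratic. We get $N-3$ points. At each step $A'$ lies, by Bezout, on only one curve $C'$ of degree $d-2$, and we take the new points off $C'$. Then (3) holds, by induction. Indeed, suppose a curve of degree $d-2$ misses at most three points of $A$. If it contains $\ell$, removing $\ell$ contradicts (3) for $A'$. Otherwise it contains exactly $d-2$ new points and all of $A'$, so it is $C'$, a contradiction. Thus (2) is needed.

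Start with Example \ref{cube}. For each $d\ge4$ we get an exceptional set with $P(A)=\Sigma(A)$. For $N-2$ points, (2) and (3) say that curves of degree $d-1$ and $d-2$ miss at least two and five points, respectively. These conditions pass from $A'$ to $A$. This is clear for curves containing $\ell$. Any other curve of degree $d-1$ misses two new points, and any other curve of degree $d-2$ misses three new points and two points of $A'$.

Finally, $N-1$ generic points satisfy (2) and (3), so Theorem \ref{generic} below shows that (1) is needed.
\end{example}

\section{Forms in more variables}

Hilbert's own configuration can be used for every $(n,2d)$, provided that we may choose which of the common zeros to keep.

\begin{theorem}\label{some}
Suppose $F_1,\dots,F_{n-1}\in H_d$ have exactly $d^{n-1}$ common zeros in $\cp^{n-1}$, all of them real. Then Hilbert's Method applies to some independent set of $N-n+1$ of these zeros.
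\end{theorem}
\begin{proof}
Let $\Gamma$ be the set of common zeros. By Bezout the intersection is transversal, so the $F_i$ generate the ideal of $\Gamma$. Call $A\subseteq\Gamma$ {\it good} if it is independent and some $g\in H_{2d}$ vanishes on $A$ and is positive on $\Gamma\sm A$. The empty set is good.

Suppose $A$ is good and $|A|<N-m$. Then there is $F\in I_{1,d}(A)$ for which $B=\Gamma\sm\mz(F)$ is non-empty. The functionals $g\mapsto g(b)/F(b)^2$, $b\in B$, are pairwise distinct on $I_{1,2d}(A)$, as we see by testing them on multiples of $F$. The forms $g$ which show that $A$ is good fill an open subset of $I_{1,2d}(A)$, so we may choose one for which the numbers $g(b)/F(b)^2$ are distinct. Let $t$ be the least of them, attained at $b$. Then $g-tF^2$ shows that $A\cup\{b\}$ is good.

Thus there is a good set $A$ of $N-m$ points. The $F_i$ form a basis of $I_{1,d}(A)$, so $A$ is full and $\tilde A=\Gamma\sm A$. The form $Y_aF_i$ vanishes on $\Gamma$, is singular on $A\sm\{a\}$, and has gradient $Y_a(a)\nabla F_i(a)$ at $a$. By subtracting a combination of these forms, we can make $g$ singular on $A$ without changing its values on $\Gamma$. Finally, $N-m$ counts the points of $\{0,\dots,d-1\}^m$ with coordinate sum at most $d$, and $d<m(d-1)$ by \eqref{standing}. Hence $\tilde A\neq\emptyset$ and $g\notin I_{1,d}^2(A)$.
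\end{proof}

In the range \eqref{good} no choice is needed, and the base locus may have multiple or non-real points.

\begin{theorem}\label{all}
Suppose $(n-1)(d-1)\le2d$. If $A$ is independent and has finite base locus, then $A=\mz(p)$ for some $p\in\Delta_{n,2d}$ with round zeros.
\end{theorem}
\begin{proof}
Suppose $A$ is not round, and take $\la$ from Theorem \ref{obstruction}. The space $J\cap R_{\le d}$ lies in $I_{1,d}(A_\la)$, which has dimension $N-|A_\la|$. By \eqref{key} the two spaces are equal, so $I_{1,d}(A)\subseteq J$. Since the base locus is finite, $m$ general members of $I_{1,d}(A)$ have finitely many common zeros. Lemma \ref{ci} now gives $R=R_{\le2d}+J$, so $\la=0$, a contradiction. Thus $A$ is round.

By Lemma \ref{round}(2), it remains to show that $P(A)\ne\Sigma(A)$. For this we may enlarge $A$, and assume that it is maximal among the independent sets with finite base locus. It is then non-empty and, by the first paragraph, round. Let $r=\dim I_{1,d}(A)\ge m$. If $r=m$, Lemma \ref{round}(3) applies.

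Suppose $r>m$ and $P(A)=\Sigma(A)$, and fix $a\in A$. Some sum of squares of members of $I_{1,d}(A)$ is round at $a$, so there are $F_1,\dots,F_m\in I_{1,d}(A)$ with independent gradients at $a$. There is also a non-zero $F_0\in I_{1,d}(A)$ which is singular at $a$. These $n$ forms are algebraically independent. Otherwise, let $\Phi(y_0,\dots,y_m)$ be a homogeneous relation of least degree $j$. The Taylor terms of degree $j$ at $a$ show that $\Phi(0,y_1,\dots,y_m)=0$, so $\Phi/y_0$ is a relation of lower degree.

The rational map given by $I_{1,d}(A)$ is therefore generically finite. Choose a real point $b$ outside the base locus whose fiber under this map is finite. Then $A\cup\{b\}$ is independent, and its base locus is the union of this fiber with the base locus of $A$. This contradicts maximality.
\end{proof}

A property holds for a {\it generic} set of $k$ points if it holds on a non-empty Zariski open subset of $(\rp^m)^k$.

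\begin{corollary}\label{every}
Suppose $(n-1)(d-1)\le2d$. Then Hilbert's Method applies to every independent set of $N-n+1$ of the common zeros in Theorem \ref{some}. It also applies to a generic set of $N-n+1$ points, and such a set is independent and round.
\end{corollary}
\begin{proof}
A set $A$ of the first kind is independent and full, and has finite base locus. Together these conditions are Zariski open. They can be satisfied, by Theorem \ref{some} for the grid $\{0,\dots,d-1\}^m$, so they hold generically. Under these conditions, Theorem \ref{all} gives $g\in I_{2,2d}(A)$ which is positive on the finite set $\tilde A$. By Lemma \ref{round}(3), a small perturbation moves $g$ out of $I_{1,d}^2(A)$.
\end{proof}

\section{The number of zeros which can be prescribed}

To limit the number of generic zeros we need examples of $P(A)=\Sigma(A)$ which survive when the points are moved.

\begin{lemma}\label{stable}
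Suppose $1\le r\le m$ and $F_1,\dots,F_r\in H_d$ generate a radical ideal $I$. Let $Y$ be the set of their real common zeros at which their gradients are independent, and let $A_0\subseteq Y$ have $N-r$ points. Suppose that $I$ contains every $g\in H_{2d}$ which vanishes on $A_0$ and is non-negative on $Y$. Then $A_0$ is independent, and $P(A)=\Sigma(A)$ for all $A$ in a neighborhood of $A_0$ in $(\rp^m)^{N-r}$.
\end{lemma}
\begin{proof}
If $F\in I_{1,d}(A_0)$, then $F^2\in I$, so $F\in I$. Hence the $F_i$ form a basis of $I_{1,d}(A_0)$, and $A_0$ is independent. For $A$ near $A_0$, the space $I_{1,d}(A)$ therefore has a basis $F_1^A,\dots,F_r^A$ which tends to $F_1,\dots,F_r$ as $A\to A_0$. Put $L_A=\sum F_i^AH_d$.

We claim that $P(A)\subseteq L_A$ for $A$ near $A_0$. If not, take $A_\nu\to A_0$ and $p_\nu\in P(A_\nu)\sm L_{A_\nu}$. Fix an inner product on $H_{2d}$, and let $g_\nu$ be the component of $p_\nu$ orthogonal to $L_{A_\nu}$, divided by its length. Passing to a subsequence, we have $g_\nu\to g\neq0$. The limit $g$ vanishes on $A_0$ and is orthogonal to $L_{A_0}=I\cap H_{2d}$. By the implicit function theorem, each $y\in Y$ is a limit of real common zeros $y_\nu$ of the $F_i^{A_\nu}$. As $g_\nu(y_\nu)$ is a positive multiple of $p_\nu(y_\nu)\ge0$, we get $g(y)\ge0$. So $g\in I$, a contradiction.

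Now let $A$ be near $A_0$ and let $p=\sum G_iF_i^A\in P(A)$. At $a\in A$ we have $0=\nabla p(a)=\sum G_i(a)\nabla F_i^A(a)$, and these gradients are independent. Hence $G_i\in I_{1,d}(A)$, and $p=Q(F_1^A,\dots,F_r^A)$ for a quadratic form $Q$. The values of $(F_1^A,\dots,F_r^A)$ near $a$ cover a neighborhood of $0$ in $\rr^r$. So $Q$ is psd and $p$ is sos.
\end{proof}

Write $|\al|$ for the coordinate sum of $\al$, and $(x)_j=x(x-1)\cdots(x-j+1)$. The set $T_d^m=\{\al\in\zz_{\ge0}^m:|\al|\le d\}$ has $N$ points.

\begin{example}\label{sticks}
For every $(n,2d)$, Lemma \ref{stable} applies to a set of $N-n+2$ points. Choose real linear forms $\ell_{ij}$, for $1\le i\le m-1$ and $0\le j\le d-1$, of which any $n$ or fewer are linearly independent. Put $F_i=\prod_j\ell_{ij}$. The common zeros of the $F_i$ form the lines
\[
L_\al=\{\ell_{1,\al_1}=\dots=\ell_{m-1,\al_{m-1}}=0\},\qquad\al\in\{0,\dots,d-1\}^{m-1}.
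\]
The set $Y$ contains every real point of $L_\al$ at which no further $\ell_{ij}$ vanishes. So the ideal $I$ is a generically reduced complete intersection, and is radical. Form $A_0$ by taking $\max(d+1-|\al|,0)$ such points on each $L_\al$. Then $|A_0|$ is the number of points of $T_d^m$ whose first $m-1$ coordinates are less than $d$, which is $N-(m-1)$.

Suppose $g\in H_{2d}$ vanishes on $A_0$ and is non-negative on $Y$. We show by induction on $|\al|$ that $g$ vanishes on $L_\al$. This line meets the hyperplanes $\ell_{ij}=0$ with $j<\al_i$ in $|\al|$ distinct points, none in $A_0$. Each of them lies on a line $L_\beta$ with $|\beta|<|\al|$. So the restriction of $g$ to $L_\al$ is a psd binary form of degree $2d$ with at least $d+1$ zeros, and it vanishes. Hence $g\in I$.
\end{example}

\begin{example}\label{grid}
Suppose \eqref{good} fails, so that $M=m(d-1)\ge2d+1$. Then Lemma \ref{stable} applies to a set of $N-n+1$ points. We use a grid cut by parallel hyperplanes; Khovanskii \cite{Kh} used configurations of this kind to show that his bounds on the index of a vector field are sharp.

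Let $F_i$ be the homogenization of $(x_i)_d$, for $1\le i\le m$. Then $Y=\{0,\dots,d-1\}^m$, and $I$ is the ideal of $Y$. Put
\[
\Lambda=\{j:0\le j\le d,\ d-j\text{ even}\}\cup\{M-j:0\le j\le d,\ d-j\text{ odd}\},
\]
and $A_0=\{\al\in Y:|\al|\in\Lambda\}$. Since $M-(d-1)\ge d+2$, the set $\Lambda$ has $d+1$ elements, no two consecutive. It contains exactly one of $0$ and $M$. The levels $|\al|=j$ and $|\al|=M-j$ of $Y$ have the same size, so $|A_0|=|Y\cap T_d^m|=N-m$.

For $0\le j\le M$, let $\ep_j=-1$ if $j\in\Lambda$, and $\ep_j=1$ otherwise. This sequence has $2d+1$ changes of sign, so $(-1)^j\ep_j$ has $M-2d-1$ changes of sign. Choose a polynomial $u$ of degree $M-2d-1$ with $(-1)^j\ep_ju(j)>0$ for $0\le j\le M$. If $g\in R_{\le2d}$, then $u(x_1+\dots+x_m)g$ has degree less than $M$. It is therefore annihilated by the product of the $(d-1)$-st differences in the $m$ variables. This gives
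\[
\sum_{\al\in Y}\ep_{|\al|}\,c_\al\,g(\al)=0,\qquad\text{where}\quad c_\al=\bigl|u(|\al|)\bigr|\prod_{i=1}^m\binom{d-1}{\al_i}>0 .
\]
The negative coefficients occur exactly on $A_0$. So if $g$ vanishes on $A_0$ and is non-negative on $Y$, then $g$ vanishes on $Y$, and $g\in I$.

In particular, $A_0$ is independent and Hilbert's Method does not apply to it. Thus Theorem \ref{all} and Corollary \ref{every} are false whenever \eqref{good} fails. The case $(n,2d)=(6,4)$ gives the sixteen points of the introduction.
\end{example}

\begin{theorem}\label{generic}
Let $\kappa=N-n+1$ if $(n-1)(d-1)\le2d$, and $\kappa=N-n$ otherwise.
\begin{enumerate}
\item If $k\le\kappa$, then a generic set of $k$ points in $\rp^{n-1}$ is the zero set of a form in $\Delta_{n,2d}$ with round zeros.
\item If $k>\kappa$, then $P(A)=\Sigma(A)$ for all $A$ in a non-empty Euclidean open subset of $(\rp^{n-1})^k$.
\end{enumerate}
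\end{theorem}
\begin{proof}
A generic set $A$ of $\kappa$ points is independent and round. For $\kappa=N-n+1$ this is Corollary \ref{every}. For $\kappa=N-n$, it is shown in \cite[Proposition 1.5]{BIK} that a generic $A$ is full and equals its base locus; the sum of the squares of a basis of $I_{1,d}(A)$ then shows that $A$ is round. By Lemma \ref{round}(3), $P(A)\ne\Sigma(A)$. A generic set of $k\le\kappa$ points is contained in such an $A$, so (1) follows from Lemma \ref{round}(4) and (2).

For $k=\kappa+1$, (2) is given by Examples \ref{sticks} and \ref{grid}. The equality $P(A)=\Sigma(A)$ persists when points are added.
\end{proof}

\begin{theorem}\label{arbitrary}
Every set of $k$ points in $\rp^{n-1}$ is contained in the zero set of a form in $\Delta_{n,2d}$ if and only if $k\le N-\max(2n,7)$.
\end{theorem}
\begin{proof}
If $|A|\le N-\max(2n,7)$, then $\dim I_{1,d}(A)\ge\max(2n,7)$, and $P(A)\ne\Sigma(A)$ by Theorem \ref{large}(1). For the converse we need a set with one more point for which $P(A)=\Sigma(A)$. When $n=3$, Example \ref{lines} supplies it. Let $n\ge4$.

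First note that for all $j,e\ge0$, a psd polynomial $p$ of degree at most $2e$ on $\rr^j$ which vanishes on $T_e^j$ is zero. This is clear if $j=0$ or $e=0$. In general, $p$ vanishes on $x_j=0$ by induction on $j+e$. So $p=x_j^2q$, where $q$ is psd and vanishes on a translate of $T_{e-1}^j$, and $q=0$ by induction.

Now take
\[
A=\{\al\in T_d^m:\al_m\le d-3\}\cup\{\al\in T_d^m:\al_m=d-2,\ \al_{m-1}=0\}.
\]
Its complement in $T_d^m$ has $\binom{m+2}2-\binom m2=2n-1$ points. Let $p\in P(A)$. Applying the previous paragraph to the hyperplanes $x_m=0,1,\dots,d-3$ in turn, we find that $p=(x_m)_{d-2}^2\,q$ with $q$ psd of degree at most four. One more application shows that $q$ vanishes on $\{x_{m-1}=0,\ x_m=d-2\}$.

Homogenize $q$ to a quartic form $Q$, and choose coordinates $u,v,z_1,\dots,z_{n-2}$ in which this subspace is $u=v=0$. Since $Q$ is psd, it is singular there, so it has degree at most two in $z$. A psd polynomial in $(u,z)$ which has degree at most two in $z$, with $u$ a single variable, is sos \cite[\S7]{CLR}. Applying this to $Q(u,1,z)$, we conclude that $Q$, and hence $p$, is sos.
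\end{proof}

These results do not classify all sets $A$ with $P(A)\neq\Sigma(A)$. When the hypotheses of Theorem \ref{ternary} fail, the answer need not depend on incidences alone: for nine points and $d=3$ it is decided by a divisor class on the cubic through them \cite{KS}. We do not know the corresponding condition for $N-1$ points of the plane in higher degree.

\begin{thebibliography}{99}

\bibitem{Bl} G. Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. \textbf{25} (2012), 617--635.

\bibitem{BIK} G. Blekherman, S. Iliman and M. Kubitzke, \emph{Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares}, Int. Math. Res. Not. (2015), 8437--8470. Numbering as in arXiv:1305.0642.

\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. \textbf{29} (2016), 893--913. Numbering as in arXiv:1308.0751.

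\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \emph{Real zeros of positive semidefinite forms, I}, Math. Z. \textbf{171} (1980), 1--26.

\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley-Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

\bibitem{Hi} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{Kh} A. G. Khovanskii, \emph{Index of a polynomial field}, Funct. Anal. Appl. \textbf{13} (1979), 38--45.

\bibitem{KS} A. Kunert and C. Scheiderer, \emph{Extreme positive ternary sextics}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3997--4013; arXiv:1508.03816.

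\bibitem{Re} B. Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156 (2007).

\bibitem{Ro} R. M. Robinson, \emph{Some definite polynomials which are not sums of squares of real polynomials}, in Selected questions of algebra and logic, Nauka, Novosibirsk, 1973, 264--282.

\end{thebibliography}

\end{document}
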